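\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{obs}[defi]{Remark}
\newtheorem{intteo}{Theorem}
\renewcommand{\theintteo}{\Alph{intteo}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Dinf}{\mathcal{D}^{\infty}}
\newcommand{\Einf}{\mathcal{E}^{\infty}}
\newcommand{\ER}{\mathcal{E}^{\mathbb{R}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\title[Differential operators of infinite order form a domain]{Holomorphic differential operators of infinite order form an integral domain}
\author{Claude}
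\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the zero divisor problem for the three sheaves of operators of infinite order defined by Sato, Kawai and Kashiwara on a complex manifold. The stalks of $\Dinf$ and $\Einf$ are integral domains. In $\ER$, a composition vanishes exactly when the pointwise product of the symbols decreases exponentially, so $\ER$ has zero divisors but no nilpotent elements. More generally, we show that the plurisubharmonic limit functions of symbols add under composition. The main tool is a lower bound for the Wick product of two entire functions of small Gaussian growth, which needs no hypothesis on their zeros.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a complex manifold of dimension $n\geq 1$, and let $\Delta\subset X\times X$ be the diagonal. Kernels supported on $\Delta$ form a sheaf of rings:
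\begin{equation*}
\Dinf_X:=\mathcal{H}^n_{\Delta}\bigl(\mathcal{O}^{(0,n)}_{X\times X}\bigr),
\end{equation*}
called the sheaf of differential operators of infinite order. Sato, Kawai and Kashiwara studied it in \cite{SKK}, together with its microlocal versions $\Einf_X\subset\ER_X$. These rings are basic to algebraic analysis. Over them every holonomic system becomes isomorphic to a regular one \cite{KK}, and perfect complexes over $\Dinf_X$ can be recovered from their topological solution complexes \cite{PS}. The goal of this paper is to answer one of the first questions that can be asked about a ring:
\begin{center}
\emph{Can the composition of two non-zero operators be zero?}
\end{center}
We know of no answer for $\Dinf_X$ in the literature, even when $n=1$.\bigskip

Let us describe the difficulty. In coordinates, an operator $P=\sum a_{\alpha}(x)\partial^{\alpha}$ is determined by its symbol $P(x,\xi)=\sum a_{\alpha}(x)\xi^{\alpha}$. This is an arbitrary holomorphic function of growth $e^{o(|\xi|)}$, and the symbol of $PQ$ is:
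\begin{equation}\label{eq Leibniz}
P\star Q:=\sum_{\alpha\in\NN^n}\frac{1}{\alpha!}\,\partial_{\xi}^{\alpha}P\;\partial_x^{\alpha}Q.
\end{equation}
There is no term of highest order, and hence no principal symbol. Nor are the terms with $\alpha\neq 0$ small corrections. Indeed, we have:
\begin{equation*}
e^{\lambda\cdot\xi}\star e^{\mu\cdot x}=e^{\lambda\cdot\mu}\,e^{\lambda\cdot\xi+\mu\cdot x}.
\end{equation*}
For symbols of size $e^{\omega}$, the logarithmic derivatives $\lambda$ and $\mu$ typically have sizes $\omega/|\xi|$ and $\omega$. Thus, $\lambda\cdot\mu$ is unbounded once $\omega$ grows faster than $|\xi|^{1/2}$.\bigskip

Some cases are covered by known results. If both operators have constant coefficients, then (\ref{eq Leibniz}) is the ordinary product. If one of them has finite order, then $PQ\neq0$ because $\Dinf_X$ is flat over $\mathcal{D}_X$ \cite[Chapter II]{SKK}. The closest earlier work is the exponential calculus of T. Aoki \cite{Aoki82}, \cite{Aoki83}, \cite{Aoki86}. It shows that an operator is microlocally invertible whenever the reciprocal of its symbol is again a symbol. This settles the question if one of the two symbols has no zeros at infinity in some open cone. In general, however, the zeros of a symbol accumulate in every direction. Our main result needs no hypothesis on the operators:

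\begin{intteo}\label{teo A}
Let $X$ be a complex manifold. The following rings have no zero divisors:
\begin{enumerate}[label=(\roman*)]
\item The stalks of $\Dinf_X$, and the ring $\Dinf_X(X)$ if $X$ is connected.
\item The stalks of $\Einf_X$.
\end{enumerate}
In particular, the hyperfunctions supported at the identity of a Lie group form an integral domain under convolution.
\end{intteo}
\begin{proof}
See Theorem \ref{teo domain} and Corollary \ref{coro Lie}.
\end{proof}

Two familiar ways of proving such a statement are not available. We show in Appendix \ref{appendix} that $\Dinf_X$ fails the Ore condition, and that a generic equation $Pf=e^{x_1}$ has no holomorphic solution on any open set. Moreover, Theorem \ref{teo A} does not extend to the larger ring $\ER_X$. There we can say exactly which compositions vanish:

\begin{intteo}\label{teo B}
Let $p\in T^*X$ lie outside the zero section, and let $P,Q\in\ER_{X,p}$ have symbols $a,b$. Then $PQ=0$ if and only if the pointwise product $ab$ decreases exponentially in a conic neighborhood of $p$. The ring $\ER_{X,p}$ has zero divisors, but no non-zero nilpotent elements.
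\end{intteo}
\begin{proof}
Combine Theorem \ref{teo ER} and Proposition \ref{prop ER example}.
\end{proof}

Both theorems come from a substitute for the principal symbol. In the growth theory of entire functions, one studies a function through the limits of its rescaled logarithm (\emph{cf.} \cite{Azarin}, \cite{HS}). These limits obviously add under pointwise products. We show that they also add under composition, at every unbounded scale of growth which is sublinear:

\begin{intteo}\label{teo C}
Let $p\in T^*X$ lie outside the zero section, and let $a,b,s$ be symbols of $P,Q,PQ\in\ER_{X,p}$. Let $R_{\nu},\omega_{\nu}\to\infty$ satisfy $\omega_{\nu}=o(R_{\nu})$. Assume that in $\Lloc$ near $p$ we have:
\begin{equation*}
\omega_{\nu}^{-1}\log|a(x,R_{\nu}\xi)|\to u,\qquad \omega_{\nu}^{-1}\log|b(x,R_{\nu}\xi)|\to v.
\end{equation*}
Then $\omega_{\nu}^{-1}\log|s(x,R_{\nu}\xi)|\to u+v$ in $\Lloc$ near $p$.
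\end{intteo}
\begin{proof}
Apply Theorem \ref{teo limit functions} to the families of Lemma \ref{lemma ER families}.
\end{proof}

By the Poincar\'e--Lelong formula, the asymptotic distribution of the zeros of $s$ is then the sum of those of $a$ and $b$. The analytic core of the paper is the following inequality:

\begin{intteo}\label{teo D}
There is a constant $c=c(n)>0$ with the following property. Let $h>0$, and let $F,G$ be entire functions on $\CC^{2n}$ such that:
\begin{equation*}
F(0)=G(0)=1,\qquad |F(z)|,|G(z)|\leq e^{h+c|z|^2}\quad\text{for all }z.
\end{equation*}
Then $|(F\star G)(z)|\geq\frac12e^{-h/c}$ at some point $z$ with $|z|\leq 2\sqrt{h/c}$.
\end{intteo}
\begin{proof}
This is proved as Theorem \ref{teo lower bound}.
\end{proof}

Let us explain the idea. Call $a$ a contact point of $F$ if a paraboloid of fixed small opening touches the graph of $\log|F|$ from above at $a$. At such a point, $F$ behaves like a pure exponential. An integral formula for (\ref{eq Leibniz}) shows that $F\star G$ can be evaluated, up to a factor close to one, from a contact point of $F$ and a contact point of $G$ that satisfy the saddle point equations. These equations read $S(a)=T(b)$, where $S$ depends only on $F$ and $T$ only on $G$. We solve them by counting volume: the images of the two contact sets each fill more than half of one ball.

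\subsection*{Future and related work}
Our tools are borrowed from several places. Sliding paraboloids, the Jacobian bound for the contact set, and the Lipschitz bound for the gradient on it belong to the Alexandrov--Bakelman--Pucci method for elliptic equations (see \cite[Chapter 3]{CC} and \cite{Savin}). The integral formula for $\star$ is Bargmann's \cite{Bargmann}, and moving it to a saddle point is an elementary case of the contour deformations in \cite{Sjostrand}. What we add is the matching of the two contact sets, which removes the need to control the zeros.

The product (\ref{eq Leibniz}) also governs operators on the Fock space, where zero products have been studied recently. Liu, Qin and Huang \cite{LQH} treat finite products of Toeplitz operators with harmonic symbols, and Qin \cite{Qin} constructs non-zero Toeplitz operators with zero product. We do not use these results.

We make no attempt to optimize the constant $c$. We also leave open whether the stalks of $\Dinf_X$ embed in a division ring.

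\subsection*{Structure of the paper}
Chapter \ref{chapter background} recalls the three rings and the standard facts that we need. Chapter \ref{chapter Wick} proves Theorem \ref{teo D}. In Chapter \ref{chapter families} we localize this inequality and obtain the additivity of limit functions. Chapter \ref{chapter zero divisors} contains the applications to zero divisors, and Appendix \ref{appendix} contains the examples mentioned above. The proof of Theorem \ref{teo A} does not use the symbol calculus of $\ER_X$.

\subsection*{Notation and conventions}
Points of $\CC^{2n}$ are written $z=(x,\xi)$, or $z=(z_x,z_{\xi})$. We let $|z|$ be the Euclidean norm and $z\cdot w=\sum z_jw_j$. The closed ball with center $a$ and radius $r>0$ is $B(a,r)$, Lebesgue measure is $\vol$, and $\|f\|_K=\sup_K|f|$. An integral domain need not be commutative.

\section{Background: Operators of infinite order and their symbols}\label{chapter background}
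This chapter collects definitions and known results. All our statements are local, so we work on $X=\CC^n$ and drop $X$ from the notation.

\subsection{The three rings}
The following descriptions can be found in \cite[Chapter II]{SKK}. A section of $\Dinf$ over an open set $U$ is a series $P=\sum a_{\alpha}(x)\partial^{\alpha}$ with holomorphic coefficients such that, for every compact $K\subset U$ and every $\varepsilon>0$, we have:
\begin{equation}\label{eq Dinf}
\|a_{\alpha}\|_K\leq C_{K,\varepsilon}\,\varepsilon^{|\alpha|}/\alpha!.
\end{equation}
Such a series acts continuously on holomorphic functions, and composition is given by (\ref{eq Leibniz}). On the zero section of $T^*X$, both $\Einf$ and $\ER$ agree with $\Dinf$. From now on, we fix a point $p=(x_0,\xi_0)$ with $\xi_0\neq0$.

\begin{defi}\label{defi Einf}
An element of $\Einf_p$ is the germ of a formal series $P=\sum_{j\in\mathbb{Z}}P_j(x,\xi)$ satisfying the following conditions:
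\begin{enumerate}[label=(\roman*)]
\item The $P_j$ are holomorphic on a common $\CC^{\times}$-conic neighborhood $U$ of $p$, and $P_j$ is homogeneous of degree $j$ in $\xi$.
\item For every compact $K\subset U$ and every $\varepsilon>0$, we have:
\begin{equation*}
\|P_j\|_K\leq C_{K,\varepsilon}\,\varepsilon^j/j!\quad(j\geq0),\qquad \|P_{-j}\|_K\leq A_K^j\,j!\quad(j\geq1).
\end{equation*}
\end{enumerate}
The product is given by $(PQ)_k=\sum_{i+j-|\alpha|=k}\partial_{\xi}^{\alpha}P_i\,\partial_x^{\alpha}Q_j/\alpha!$.
\end{defi}
Setting $P_j=\sum_{|\alpha|=j}a_{\alpha}(x)\xi^{\alpha}$ identifies $\Dinf_{x_0}$ with a subring of $\Einf_p$.

\begin{defi}
A symbol at $p$ is a holomorphic function $a$ on a set of the form $\{(x,\xi)\in V:|\xi|>r\}$, where $V$ is an $\RR_{>0}$-conic neighborhood of $p$, such that $a=O(e^{\varepsilon|\xi|})$ for every $\varepsilon>0$. It is null if $a=O(e^{-\delta|\xi|})$ for some $\delta>0$ on some smaller set of the same form.
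\end{defi}

The next theorem is Aoki's symbol calculus \cite{Aoki86}. For the compatibility of the cohomological product with the Leibniz rule, see \cite{KaKa} and \cite{AHY}.

\begin{teo}\label{teo Aoki}
The space $\ER_p$ is isomorphic to the space of symbols at $p$ modulo null symbols. If $a,b,s$ are symbols of $P,Q,PQ$, then there are a conic neighborhood $V$ of $p$ and constants $D>0$, $0<\theta<1$ such that, for every $\varepsilon>0$:
\begin{equation*}
\Bigl|s-\sum_{|\alpha|<N}\frac{1}{\alpha!}\partial_{\xi}^{\alpha}a\,\partial_x^{\alpha}b\Bigr|\leq C_{\varepsilon}\theta^Ne^{\varepsilon|\xi|}
\end{equation*}
for all $N\geq1$ and all $(x,\xi)\in V$ with $|\xi|\geq DN$.
\end{teo}

\subsection{Subharmonic functions}
We will repeatedly use the following compactness theorem:
\begin{teo}[{\cite[Theorem 4.1.9]{Hormander}}]\label{teo compactness}
Let $(u_{\nu})$ be a sequence of subharmonic functions on a connected open set $\Omega$, bounded above uniformly on each compact subset.
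\begin{enumerate}[label=(\roman*)]
\item Either $u_{\nu}\to-\infty$ uniformly on compact sets, or a subsequence converges in $\Lloc(\Omega)$ to a subharmonic function.
\item If $u_{\nu}\to u$ in $\Lloc(\Omega)$ with $u$ subharmonic, then $\limsup_{\nu}\sup_Ku_{\nu}\leq\sup_Ku$ for every compact $K\subset\Omega$.
\end{enumerate}
\end{teo}
By the sub-mean value inequality, convergence in $\Lloc$ already implies the uniform upper bound. We always represent the limit by its subharmonic representative, which is upper semicontinuous.

\subsection{The Wick product}
Let $W(\CC^m)$ be the space of entire functions on $\CC^m$ which are $O(e^{t|w|^2})$ for some $t<1/2$. It is stable under translations, derivatives, and multiplication by polynomials and by exponentials $e^{\lambda\cdot w}$. The monomials $w^{\alpha}$ are orthogonal for the measure $\pi^{-n}e^{-|w|^2}d\vol(w)$ on $\CC^n$, with squared norm $\alpha!$ (\emph{cf.} \cite{Bargmann}). Hence, we have a symmetric bilinear form on $W(\CC^n)$:
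\begin{equation*}
\langle f,g\rangle:=\sum_{\alpha}\frac{\partial^{\alpha}f(0)\,\partial^{\alpha}g(0)}{\alpha!}=\frac{1}{\pi^n}\int_{\CC^n}f(\overline{w})g(w)e^{-|w|^2}d\vol(w).
\end{equation*}
For $F,G\in W(\CC^{2n})$, the series (\ref{eq Leibniz}) converges. It is called the Wick product, and it satisfies:
\begin{equation}\label{eq Wick pairing}
(F\star G)(x,\xi)=\bigl\langle F(x,\xi+w),\,G(x+w,\xi)\bigr\rangle.
\end{equation}

\begin{lemma}\label{lemma pairing}
Let $f,g\in W(\CC^n)$ and $\lambda,\mu\in\CC^n$.
\begin{enumerate}[label=(\roman*)]
\item We have $\langle e^{\lambda\cdot w}f(w),e^{\mu\cdot w}g(w)\rangle=e^{\lambda\cdot\mu}\langle f(w+\mu),g(w+\lambda)\rangle$.
\item If $f(0)=g(0)=1$ and $|f|,|g|\leq e^{M|w|^2}$ with $M<1/2$, then:
\begin{equation*}
|\langle f,g\rangle-1|\leq(1-2M)^{-n}-1.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The series shows that $\langle w^{\beta}f,g\rangle=\langle f,\partial^{\beta}g\rangle$. The integral shows that $\langle e^{\lambda\cdot w}f,g\rangle$ and $\langle f,g(w+\lambda)\rangle$ are entire in $\lambda$. They have the same Taylor series at the origin, so they agree. Using this identity once in each argument gives $(i)$.

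For $(ii)$, let $\|\cdot\|$ be the $L^2$ norm for the Gaussian measure above. Then $\|f\|^2\leq(1-2M)^{-n}$, and $\|f-1\|^2=\|f\|^2-1$ because $f-1$ is orthogonal to the constants. The same holds for $g$. As $\langle f,g\rangle-1=\langle f-1,g-1\rangle$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{A lower bound for the Wick product}\label{chapter Wick}
This chapter is devoted to Theorem \ref{teo D}. We fix the following constants for the rest of the paper:
\begin{equation*}
d:=4n=\dim_{\RR}\CC^{2n},\qquad M:=\frac{1}{1000n},\qquad c:=\frac{M^3}{8}\Bigl(\frac{M}{2}\Bigr)^{d}.
\end{equation*}

\subsection{Contact points}
Let $F$ be entire on $\CC^{2n}$. At a point $a$ with $F(a)\neq0$, we write:
\begin{equation*}
\ell_F(a):=\frac{1}{F(a)}\bigl(\partial_xF(a),\partial_{\xi}F(a)\bigr)\in\CC^{2n}.
\end{equation*}
Thus, the differential of $\log|F|$ at $a$ is $z\mapsto\re(\ell_F(a)\cdot z)$, and its real gradient is $\overline{\ell_F(a)}$.

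\begin{defi}
We say that $a$ is a contact point of $F$ if $F(a)\neq0$ and, for all $z\in\CC^{2n}$:
\begin{equation*}
\log|F(a+z)|\leq\log|F(a)|+\re(\ell_F(a)\cdot z)+M|z|^2.
\end{equation*}
\end{defi}

The relevance of contact points comes from the following calculation:

\begin{lemma}\label{lemma saddle}
Let $a$ be a contact point of $F$ and $b$ a contact point of $G$. Put $\lambda=\ell_F(a)_{\xi}$ and $\mu=\ell_G(b)_x$, and assume that:
\begin{equation}\label{eq matching}
(a_x+\lambda,\,a_{\xi})=(b_x,\,b_{\xi}+\mu).
\end{equation}
Then we have $|(F\star G)(a_x,b_{\xi})|\geq\frac12|F(a)G(b)|\,e^{-|\lambda||\mu|}$.
\end{lemma}
\begin{proof}
The contact inequalities show that $F,G\in W(\CC^{2n})$. Consider the functions:
\begin{equation*}
f(w)=\frac{F(a_x,a_{\xi}+w)}{F(a)}e^{-\lambda\cdot w},\qquad g(w)=\frac{G(b_x+w,b_{\xi})}{G(b)}e^{-\mu\cdot w}.
\end{equation*}
They take the value $1$ at the origin and are bounded by $e^{M|w|^2}$. By Lemma \ref{lemma pairing}$(ii)$, we have $|\langle f,g\rangle|\geq1/2$. Condition (\ref{eq matching}) gives:
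\begin{align*}
F(a_x,b_{\xi}+w)&=F(a)\,e^{\lambda\cdot(w-\mu)}f(w-\mu),\\
G(a_x+w,b_{\xi})&=G(b)\,e^{\mu\cdot(w-\lambda)}g(w-\lambda).
\end{align*}
By (\ref{eq Wick pairing}) and Lemma \ref{lemma pairing}$(i)$, we get $(F\star G)(a_x,b_{\xi})=F(a)G(b)e^{-\lambda\cdot\mu}\langle f,g\rangle$.
\end{proof}

The function $\ell_F$ has poles along the zeros of $F$. However, its restriction to the contact set is globally Lipschitz:

\begin{lemma}\label{lemma Lipschitz}
If $a,a'$ are contact points of $F$, then:
\begin{equation*}
|\ell_F(a')-\ell_F(a)|\leq65M|a'-a|.
\end{equation*}
\end{lemma}
\begin{proof}
Put $u=\log|F|$, $t=|a'-a|$ and $q=|\ell_F(a')-\ell_F(a)|$. We may assume $t>0$. Let $L$ and $L'$ be the real affine functions tangent to $u$ at $a$ and $a'$, and let $E=L'-L$. The contact inequality at $a$ gives $E(a')=u(a')-L(a')\leq Mt^2$. Hence, $E(a)\leq Mt^2+qt$.

Choose a unit vector $e$ with $(\ell_F(a')-\ell_F(a))\cdot e=q$, and consider the circle $z_{\varphi}=a+7t\exp(i\varphi)e$. On it we have $E(z_{\varphi})=E(a)+7tq\cos\varphi$, and the distances to $a$ and $a'$ are at most $8t$. The two contact inequalities yield:
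\begin{align*}
u(z_{\varphi})&\leq L(z_{\varphi})+\min(0,E(z_{\varphi}))+64Mt^2\\
&\leq L(z_{\varphi})+qt+7tq\min(0,\cos\varphi)+65Mt^2.
\end{align*}
We now average over $\varphi$. As $u$ is plurisubharmonic, the mean of the left side is at least $u(a)$. The mean of $L(z_{\varphi})$ is $u(a)$, and that of $\min(0,\cos\varphi)$ is $-1/\pi$. Thus, $(7/\pi-1)qt\leq65Mt^2$. As $7/\pi-1>1$, the lemma follows.
\end{proof}

\subsection{The volume of the contact set}
Next, we show that contact points fill most of a ball of suitable radius:

\begin{prop}\label{prop contact set}
Let $r>0$, and let $F$ be entire with $F(0)=1$ and $\log|F(z)|\leq c(r^2+|z|^2)$ for all $z$. There is a compact set $K_F$ of contact points of $F$ such that:
\begin{enumerate}[label=(\roman*)]
\item Every $a\in K_F$ satisfies:
\begin{equation*}
|a|\leq(1+2M)r,\qquad|\ell_F(a)|\leq Mr,\qquad\log|F(a)|\geq-2M^3r^2.
\end{equation*}
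\item We have $\vol(K_F)\geq\vol(B(0,r))$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u=\log|F|$. For $y\in B(0,r)$, put $\phi_y(z)=u(z)-M|z-y|^2$. As $c<M$, this function attains its maximum. Let $K_F$ be the set of points which maximize $\phi_y$ for some $y\in B(0,r)$. If $a$ maximizes $\phi_y$, then $F(a)\neq0$, and we have:
\begin{equation}\label{eq critical}
\nabla u(a)=\overline{\ell_F(a)}=2M(a-y).
\end{equation}
Expanding the inequality $\phi_y(a+z)\leq\phi_y(a)$ shows that $a$ is a contact point.

We first bound $\max\phi_y$ from below. The function $5cr^2-u$ is non-negative on $B(0,2r)$. Its mean there is at most $5cr^2$, because $u$ is subharmonic and $u(0)=0$. Hence, its mean on $B(y,Mr)\subset B(0,2r)$ is at most:
\begin{equation*}
5cr^2(2/M)^d=\tfrac58M^3r^2.
\end{equation*}
Thus, $u\geq-\frac58M^3r^2$ at some point of $B(y,Mr)$, and so $\max\phi_y\geq-\frac{13}{8}M^3r^2$. For a maximizer $a$, this gives $u(a)\geq-2M^3r^2$. As $|a|^2\leq2r^2+2|a-y|^2$, it also gives:
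\begin{equation*}
M|a-y|^2\leq u(a)+\tfrac{13}{8}M^3r^2\leq3cr^2+2c|a-y|^2+\tfrac{13}{8}M^3r^2.
\end{equation*}
We have $3c\leq\frac38M^3$ and $2c\leq M/2$, so $|a-y|\leq2Mr$. By (\ref{eq critical}), $|\ell_F(a)|\leq4M^2r\leq Mr$. This shows $(i)$. The pairs $(y,a)$ such that $a$ maximizes the continuous function $e^{\phi_y}$ form a closed and bounded set, so $K_F$ is compact.

For $(ii)$, consider the smooth map $Y(z)=z-\nabla u(z)/(2M)$ on $\{F\neq0\}$. By (\ref{eq critical}), we have $Y(K_F)=B(0,r)$. Its Jacobian is the real symmetric $d\times d$ matrix:
\begin{equation*}
DY=I-\frac{1}{2M}D^2u.
\end{equation*}
On $K_F$ this matrix is positive semidefinite, by the second order condition for a maximum. Its trace is $d$, because $u$ is harmonic where $F\neq0$. The inequality of arithmetic and geometric means gives $0\leq\det DY\leq1$ on $K_F$. Therefore:
\begin{equation*}
\vol(B(0,r))\leq\int_{K_F}|\det DY|\,d\vol\leq\vol(K_F).\qedhere
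\end{equation*}
\end{proof}

\subsection{Matching the contact sets}
We can now solve (\ref{eq matching}):

\begin{teo}\label{teo lower bound}
Let $h>0$, and let $F,G$ be entire functions on $\CC^{2n}$ with $F(0)=G(0)=1$ and $|F(z)|,|G(z)|\leq e^{h+c|z|^2}$. There is a point $z$ such that:
\begin{equation*}
|z|\leq2\sqrt{h/c},\qquad|(F\star G)(z)|\geq\tfrac12e^{-h/c}.
\end{equation*}
\end{teo}
\begin{proof}
Let $r=\sqrt{h/c}$, and let $K_F,K_G$ be given by Proposition \ref{prop contact set}. Define continuous maps on these sets by:
\begin{equation*}
S(a)=a+(\ell_F(a)_{\xi},\,0),\qquad T(b)=b+(0,\,\ell_G(b)_x).
\end{equation*}
By Lemma \ref{lemma Lipschitz}, we have $|S(a)-S(a')|\geq(1-65M)|a-a'|$ on $K_F$. Thus, $S$ is injective, and its inverse is Lipschitz with constant $(1-65M)^{-1}$. A map with Lipschitz constant $\Lambda$ multiplies volumes by at most $\Lambda^d$. Hence:
\begin{equation*}
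\vol(S(K_F))\geq(1-65M)^d\vol(K_F)\geq0.74\vol(B(0,r)).
\end{equation*}
The same bound holds for $T(K_G)$. On the other hand, both sets lie in $B(0,(1+3M)r)$, and $(1+3M)^d\leq e^{0.012}<1.02$. Therefore, they meet.

Choose $a\in K_F$ and $b\in K_G$ with $S(a)=T(b)$. This is condition (\ref{eq matching}). The point $z=(a_x,b_{\xi})=a-(0,\ell_G(b)_x)$ satisfies $|z|\leq(1+3M)r\leq2r$. Finally, Lemma \ref{lemma saddle} gives:
\begin{equation*}
|(F\star G)(z)|\geq\tfrac12\exp(-4M^3r^2-M^2r^2)\geq\tfrac12e^{-r^2}.\qedhere
\end{equation*}
\end{proof}

\begin{coro}\label{coro Wick domain}
Let $F,G$ be non-zero entire functions on $\CC^{2n}$ which are $O(e^{t|z|^2})$ for some $t<c$. Then $F\star G\neq0$.
\end{coro}
\begin{proof}
The Wick product commutes with translations. After translating to a point where $FG\neq0$ and rescaling $F$ and $G$, Theorem \ref{teo lower bound} applies for large $h$.
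\end{proof}

\begin{obs}
Some bound on the type is necessary. Indeed, $\xi_1\star e^{-x_1\xi_1}=0$, and $|e^{-x_1\xi_1}|\leq e^{|z|^2/2}$.
\end{obs}

\section{Products of moderate families}\label{chapter families}
Symbols of operators are not entire in $x$, so Theorem \ref{teo lower bound} does not apply to them directly. We will study a symbol $a$ through the family of functions $a(x,R\xi)$ on a fixed open set. Replacing each of them by a Taylor polynomial, of degree a small multiple of $R$, brings us to the setting of Chapter \ref{chapter Wick} at the cost of an exponentially small error.

\subsection{Truncated products}
For holomorphic functions $f,g$ on an open subset of $\CC^{2n}$, a real number $R>0$ and an integer $N\geq1$, we put:
\begin{equation*}
f\star_{R,N}g:=\sum_{|\alpha|<N}\frac{R^{-|\alpha|}}{\alpha!}\,\partial_{\xi}^{\alpha}f\;\partial_x^{\alpha}g.
\end{equation*}

\begin{prop}\label{prop local}
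There is a constant $C_0=C_0(n)$ with the following property. Let $f,g$ be holomorphic near $B=B(z_0,\rho)$, and assume that $1\leq N\leq c\rho^2R/4$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|f\star_{R,N}g\|_{B(z_0,\rho/4)}\leq2^n\|f\|_{B(z_0,\rho/2)}\|g\|_{B(z_0,\rho/2)}$.
\item Let $h\geq1$ satisfy $N\geq C_0h$, $\|f\|_B\leq e^h|f(z_0)|$ and $\|g\|_B\leq e^h|g(z_0)|$. Then there is $z\in B(z_0,\rho/4)$ such that:
\begin{equation*}
|z-z_0|\leq C_0\sqrt{h/R},\qquad|(f\star_{R,N}g)(z)|\geq e^{-C_0h}|f(z_0)g(z_0)|.
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
For $(i)$, apply the Cauchy inequalities on polydiscs of radius $\rho/(4\sqrt n)$, in the variables $\xi$ for $f$ and $x$ for $g$. As $\alpha!\leq N^{|\alpha|}$, the term of index $\alpha$ is bounded by the product of the two norms times:
\begin{equation*}
\alpha!\Bigl(\frac{16n}{\rho^2R}\Bigr)^{|\alpha|}\leq(4nc)^{|\alpha|}\leq2^{-|\alpha|}.
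\end{equation*}
Summing over $\alpha$ gives $(i)$.

For $(ii)$, we may assume $z_0=0$ and $f(0)=g(0)=1$. The homogeneous part of degree $k$ of the Taylor series of $f$ is bounded by $e^h(|z|/\rho)^k$ on $\CC^{2n}$. Let $\tilde f,\tilde g$ be the sums of the homogeneous parts of degree $k<N$, and put:
\begin{equation*}
F(z)=\tilde f(z/\sqrt R),\qquad G(z)=\tilde g(z/\sqrt R).
\end{equation*}
As these polynomials have degree less than $N$, we have the exact identity:
\begin{equation*}
(F\star G)(\sqrt R\,z)=(\tilde f\star_{R,N}\tilde g)(z).
\end{equation*}
Let $t=|z|/(\rho\sqrt R)$. For $k<N$ we have $t^k=2^{-k}(2t)^k\leq2^{-k}e^{4Nt^2}$. Hence:
\begin{equation*}
|F(z)|\leq2e^he^{4Nt^2}\leq e^{2h+c|z|^2},
\end{equation*}
and the same holds for $G$. By Theorem \ref{teo lower bound}, there is a point $z$ with:
\begin{equation*}
|z|^2\leq\frac{8h}{cR},\qquad|(\tilde f\star_{R,N}\tilde g)(z)|\geq\tfrac12e^{-2h/c}.
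\end{equation*}
If $C_0\geq32$, then $c\rho^2R\geq4N\geq128h$, so $|z|\leq\rho/4$.

On $B(0,\rho/2)$ we have $|f-\tilde f|\leq2^{1-N}e^h$ and $|\tilde f|\leq2e^h$, and similarly for $g$. By bilinearity and $(i)$, we get:
\begin{equation*}
\|f\star_{R,N}g-\tilde f\star_{R,N}\tilde g\|_{B(0,\rho/4)}\leq2^{n+3-N}e^{2h}.
\end{equation*}
As $N\geq C_0h$ and $h\geq1$, this is at most $\frac14e^{-2h/c}$ once $C_0$ is large in terms of $n$. Thus, $|(f\star_{R,N}g)(z)|\geq\frac14e^{-2h/c}$, and $(ii)$ follows after increasing $C_0$.
\end{proof}

\subsection{Limit functions}
For the rest of the chapter, $\Omega\subset\CC^{2n}$ is a connected open set.

\begin{defi}\label{defi families}
Let $f=(f_R)_{R\geq R_0}$ be a family of holomorphic functions on $\Omega$. For a compact set $K\subset\Omega$, put $\tau_K(f)=\limsup_{R\to\infty}R^{-1}\log\|f_R\|_K$.
\begin{enumerate}[label=(\roman*)]
\item The family $f$ is moderate if $\tau_K(f)\leq0$ for all $K$, and negligible if $\tau_K(f)<0$ for all $K$.
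\item Let $f,g,s$ be moderate. We say that $s$ is a product of $f$ and $g$ if, for every $K$ and every sufficiently small $\kappa>0$ (depending on $K$), we have:
\begin{equation*}
\tau_K\bigl(s_R-f_R\star_{R,\lfloor\kappa R\rfloor}g_R\bigr)<0.
\end{equation*}
\end{enumerate}
\end{defi}

\begin{teo}\label{teo limit functions}
Let $s$ be a product of $f$ and $g$. Let $R_{\nu},\omega_{\nu}\to\infty$ satisfy $\omega_{\nu}=o(R_{\nu})$, and put:
\begin{equation*}
u_{\nu}=\frac{\log|f_{R_{\nu}}|}{\omega_{\nu}},\qquad v_{\nu}=\frac{\log|g_{R_{\nu}}|}{\omega_{\nu}},\qquad w_{\nu}=\frac{\log|s_{R_{\nu}}|}{\omega_{\nu}}.
\end{equation*}
If $u_{\nu}\to u$ and $v_{\nu}\to v$ in $\Lloc(\Omega)$, then $w_{\nu}\to u+v$ in $\Lloc(\Omega)$.
\end{teo}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Hence, we may assume that there is a set $\Omega_0\subset\Omega$ of full measure on which $u,v$ are finite and $u_{\nu}\to u$, $v_{\nu}\to v$ pointwise.

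Given a ball $B=B(z_0,\rho)\subset\Omega$, choose a sufficiently small $\kappa\leq c\rho^2/4$, and let $N_{\nu}=\lfloor\kappa R_{\nu}\rfloor$. There is $\gamma>0$ such that, for large $\nu$:
\begin{equation}\label{eq error}
\|s_{R_{\nu}}-f_{R_{\nu}}\star_{R_{\nu},N_{\nu}}g_{R_{\nu}}\|_B\leq e^{-\gamma R_{\nu}}.
\end{equation}
As $\omega_{\nu}=o(R_{\nu})$, this error is eventually smaller than $e^{-L\omega_{\nu}}$ for every $L$.\bigskip

We start with the upper bound. Proposition \ref{prop local}$(i)$, Theorem \ref{teo compactness}$(ii)$ and (\ref{eq error}) give:
\begin{equation*}
\limsup_{\nu}\sup_{B(z_0,\rho/4)}w_{\nu}\leq\sup_Bu+\sup_Bv.
\end{equation*}
In particular, the $w_{\nu}$ are bounded above uniformly on compact sets. Letting $\rho\to0$ and using upper semicontinuity, we obtain:
\begin{equation}\label{eq upper}
\limsup_{\nu}w_{\nu}(z_0)\leq u(z_0)+v(z_0)\quad\text{for all }z_0\in\Omega.
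\end{equation}

For the lower bound, let $z_0\in\Omega_0$ and $\varepsilon>0$. Choose $\rho$ so small that $\sup_Bu<u(z_0)+\varepsilon$ and $\sup_Bv<v(z_0)+\varepsilon$. By Theorem \ref{teo compactness}$(ii)$, for large $\nu$ we have:
\begin{equation*}
\sup_Bu_{\nu}\leq u_{\nu}(z_0)+\varepsilon,\qquad\sup_Bv_{\nu}\leq v_{\nu}(z_0)+\varepsilon.
\end{equation*}
The number $h=\varepsilon\omega_{\nu}$ eventually satisfies $h\geq1$ and $N_{\nu}\geq C_0h$. Thus, Proposition \ref{prop local}$(ii)$ applies. Together with (\ref{eq error}), it yields points $z_{\nu}\to z_0$ such that:
\begin{equation}\label{eq lower}
\liminf_{\nu}w_{\nu}(z_{\nu})\geq u(z_0)+v(z_0)-C_0\varepsilon.
\end{equation}

In particular, $w_{\nu}$ does not tend to $-\infty$ uniformly on compact sets. By Theorem \ref{teo compactness}$(i)$, we may assume that $w_{\nu}$ converges to a subharmonic function $w$, in $\Lloc$ and almost everywhere. By (\ref{eq upper}), we have $w\leq u+v$ almost everywhere. Now let $z_0\in\Omega_0$. By (\ref{eq lower}) and Theorem \ref{teo compactness}$(ii)$, the supremum of $w$ on any ball centered at $z_0$ is at least $u(z_0)+v(z_0)-C_0\varepsilon$, for every $\varepsilon>0$. As $w$ is upper semicontinuous, we get $w(z_0)\geq u(z_0)+v(z_0)$. Hence, $w=u+v$ almost everywhere.
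\end{proof}

\subsection{Essential sequences}
A moderate family may be exponentially small for some values of $R$ and not for others. The following notion keeps track of this:

\begin{defi}
A sequence $R_{\nu}\to\infty$ is essential for a moderate family $f$ if $R_{\nu}^{-1}\log|f_{R_{\nu}}|\to0$ in $\Lloc(\Omega)$.
\end{defi}

\begin{lemma}\label{lemma essential}
Let $f$ be moderate, and let $R_{\nu}\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $(R_{\nu})$ is essential for $f$, then $\log\|f_{R_{\nu}}\|_B=o(R_{\nu})$ for every ball $B\subset\Omega$.
\item If $(R_{\nu})$ is not essential for $f$, it has a subsequence along which, for every compact $K\subset\Omega$, we have $\limsup R_{\nu}^{-1}\log\|f_{R_{\nu}}\|_K<0$.
\item The family $f$ is negligible if and only if it has no essential sequence. This holds as soon as $\tau_B(f)<0$ for one ball $B$.
\end{enumerate}
\end{lemma}
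\begin{proof}
Put $u_{\nu}=R_{\nu}^{-1}\log|f_{R_{\nu}}|$. Claim $(i)$ holds because $f$ is moderate and the supremum of $u_{\nu}$ on $B$ is at least its mean.

For $(ii)$, pass to a subsequence that stays outside a neighborhood of $0$ in $\Lloc$. By Theorem \ref{teo compactness}$(i)$, we may assume that it tends to $-\infty$ uniformly on compact sets, or that it converges to a subharmonic function $u\not\equiv0$. In the first case we are done. In the second case $u\leq0$, as $f$ is moderate. The maximum principle then gives $u<0$ everywhere. Hence, $\sup_Ku<0$ for every compact $K$, and we conclude by Theorem \ref{teo compactness}$(ii)$.

If $f$ is not negligible, then $\log\|f_{R_{\nu}}\|_K=o(R_{\nu})$ for some compact $K$ and some sequence. This sequence is essential by $(ii)$. Conversely, if $f$ has an essential sequence, then $\tau_B(f)=0$ for all balls $B$ by $(i)$. This shows $(iii)$.
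\end{proof}

\begin{teo}\label{teo essential}
Let $s$ be a product of $f$ and $g$. A sequence is essential for $s$ if and only if it is essential for both $f$ and $g$. Consequently, $s$ is negligible if and only if the pointwise product $(f_Rg_R)$ is negligible.
\end{teo}
\begin{proof}
Assume that $(R_{\nu})$ is not essential for one of the factors. By Lemma \ref{lemma essential}$(ii)$, this factor is exponentially small on compact sets along a subsequence. The other factor is moderate. Hence, by Proposition \ref{prop local}$(i)$, $s_{R_{\nu}}$ is exponentially small on a ball along that subsequence. By Lemma \ref{lemma essential}$(i)$, the sequence is not essential for $s$.

Assume now that $(R_{\nu})$ is essential for $f$ and $g$, but not for $s$. After passing to a subsequence, $s_{R_{\nu}}$ is exponentially small on compact sets. Choose concentric balls $B_1\subsetneq B_2\subset\Omega$, and put:
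\begin{equation*}
\omega_{\nu}=\sqrt{R_{\nu}}+\sum_{i=1}^2\Bigl(\bigl|\log\|f_{R_{\nu}}\|_{B_i}\bigr|+\bigl|\log\|g_{R_{\nu}}\|_{B_i}\bigr|\Bigr).
\end{equation*}
Then $\omega_{\nu}\to\infty$, and $\omega_{\nu}=o(R_{\nu})$ by Lemma \ref{lemma essential}$(i)$. The functions $u_{\nu},v_{\nu}$ of Theorem \ref{teo limit functions} are at most $1$ on $B_2$, and their suprema on $B_1$ are at least $-1$. By Theorem \ref{teo compactness}$(i)$, we may assume that both converge in $\Lloc$ on the interior of $B_2$. By Theorem \ref{teo limit functions}, so does $w_{\nu}$. However, exponential smallness of $s_{R_{\nu}}$ forces $w_{\nu}\to-\infty$ uniformly on $B_2$, which is a contradiction.

Finally, a sequence is also essential for $(f_Rg_R)$ exactly when it is essential for both factors. One implication holds because logarithms add, and the other follows from Lemma \ref{lemma essential} as above. The last claim is now a consequence of Lemma \ref{lemma essential}$(iii)$.
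\end{proof}

\section{Zero divisors}\label{chapter zero divisors}
We now attach moderate families to operators. The difference between the rings is the following. For a non-zero element of $\Einf_p$, every sequence is essential. On the other hand, two non-zero elements of $\ER_p$ may have no essential sequence in common.

\subsection{Differential and microdifferential operators}
Let $P,Q\in\Einf_p$, and let $U$ be a common domain for $P$, $Q$ and $PQ$ as in Definition \ref{defi Einf}. Let $\Omega$ be the union of the images of a small open ball around $p$ under the rotations $(x,\xi)\mapsto(x,e^{i\varphi}\xi)$. This is a connected and relatively compact open subset of $U$. On $\Omega$ we put:
\begin{equation*}
P_{R,N}:=\sum_{j>-N}R^jP_j,\qquad P^{\kappa}:=(P_{R,\lfloor\kappa R\rfloor})_R.
\end{equation*}
The sum of the terms with $j\geq0$ is $O(e^{\varepsilon R})$ for every $\varepsilon>0$. If $\kappa\leq1/(2A_{\overline{\Omega}})$, then $R^{-j}|P_{-j}|\leq2^{-j}$ for $1\leq j\leq\kappa R$. Hence, for small $\kappa$ the family $P^{\kappa}$ is moderate, and it is independent of $\kappa$ up to a negligible family. We fix one such $\kappa_0$ that works for $P$, $Q$ and $PQ$.

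\begin{lemma}\label{lemma Einf product}
The family $(PQ)^{\kappa_0}$ is a product of $P^{\kappa_0}$ and $Q^{\kappa_0}$.
\end{lemma}
\begin{proof}
Let $N=\lfloor\kappa R\rfloor$. By Proposition \ref{prop local}$(i)$, a negligible change in the factors changes their truncated product by an exponentially small amount on a given compact set, provided that $\kappa$ is small. Thus, it suffices to show that the following family is negligible for all small $\kappa$:
\begin{equation}\label{eq difference}
(PQ)_{R,N}-P_{R,N}\star_{R,N}Q_{R,N}.
\end{equation}
For $i,j\in\mathbb{Z}$ and $\alpha\in\NN^n$, write $i^{\pm}=\max(\pm i,0)$, and put:
\begin{equation*}
t_{ij\alpha}=\frac{R^{i+j-|\alpha|}}{\alpha!}\,\partial_{\xi}^{\alpha}P_i\,\partial_x^{\alpha}Q_j,\qquad l=i^++j^+,\qquad m=i^-+j^-+|\alpha|.
\end{equation*}
Apply the Cauchy inequalities and Definition \ref{defi Einf} on a compact neighborhood of $\overline{\Omega}$. As $i^-!\,j^-!\,\alpha!\leq m!$, we find a constant $A$ such that, for every $\varepsilon>0$:
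\begin{equation*}
\|t_{ij\alpha}\|_{\overline{\Omega}}\leq C_{\varepsilon}\,\frac{(\varepsilon R)^l}{i^+!\,j^+!}\,m!\Bigl(\frac{A}{R}\Bigr)^m.
\end{equation*}
The first term of (\ref{eq difference}) is the sum of the $t_{ij\alpha}$ with $l-m>-N$. The second is the sum of those with $i,j>-N$ and $|\alpha|<N$. Both index sets contain all triples with $m<N$, and both are contained in the set where $m\leq3N+l$. On the latter set we have:
\begin{equation*}
m!\leq(3N)^m\prod_{k=1}^{l}\Bigl(1+\frac{k}{3N}\Bigr)=(3N)^{m-l}\,l!\binom{3N+l}{l}.
\end{equation*}
We now sum separately over $(i^+,j^+)$ and over $\beta=(i^-,j^-,\alpha)\in\NN^{n+2}$. It follows that (\ref{eq difference}) is bounded on $\Omega$ by:
\begin{equation*}
C_{\varepsilon}\sum_{l\geq0}\binom{3N+l}{l}\Bigl(\frac{2\varepsilon R}{3N}\Bigr)^l\ \sum_{|\beta|\geq N}\Bigl(\frac{3AN}{R}\Bigr)^{|\beta|}.
\end{equation*}
Let $\kappa\leq1/(12A)$ and $\varepsilon=\kappa/20$. The second sum is at most $\sum_{|\beta|\geq N}4^{-|\beta|}\leq2^{n+2-N}$. For large $R$ we have $2\varepsilon R/(3N)\leq1/10$, so the first sum is at most $(10/9)^{3N+1}$. The same estimates show that both series in (\ref{eq difference}) converge absolutely. As $(10/9)^3<2$, the bound decreases exponentially in $R$.
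\end{proof}

\begin{lemma}\label{lemma Einf essential}
If $P\neq0$, then every sequence $R_{\nu}\to\infty$ is essential for $P^{\kappa_0}$.
\end{lemma}
\begin{proof}
Choose $j$ and $(x,\xi)\in\Omega$ with $P_j(x,\xi)\neq0$. The circle $K=\{(x,e^{i\varphi}\xi)\}$ lies in $\Omega$. For $N>|j|$, homogeneity shows that $R^jP_j(x,\xi)$ is the $j$-th Fourier coefficient of $P_{R,N}$ on $K$. Hence:
\begin{equation*}
\|P_{R,N}\|_K\geq R^j|P_j(x,\xi)|.
\end{equation*}
This excludes the conclusion of Lemma \ref{lemma essential}$(ii)$ along any subsequence.
\end{proof}

\begin{teo}\label{teo domain}
Let $X$ be a complex manifold. The stalks of $\Einf_X$ and of $\Dinf_X$ are integral domains. If $X$ is connected, then $\Dinf_X(X)$ is an integral domain.
\end{teo}
\begin{proof}
Let $P,Q\in\Einf_p$ be non-zero, with $p$ outside the zero section. By Lemma \ref{lemma Einf essential}, the sequence $R_{\nu}=\nu$ is essential for $P^{\kappa_0}$ and $Q^{\kappa_0}$. By Lemma \ref{lemma Einf product} and Theorem \ref{teo essential}, it is essential for $(PQ)^{\kappa_0}$. In particular, $PQ\neq0$.

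Each stalk of $\Dinf_X$ is a subring of some $\Einf_p$, so it is an integral domain as well. This also covers the stalks of $\Einf_X$ on the zero section. If $X$ is connected, then $\Dinf_X(X)$ injects into any stalk, by analytic continuation of the coefficients.
\end{proof}

\begin{coro}\label{coro Lie}
Let $G$ be a real Lie group. The convolution of two non-zero hyperfunctions supported at the identity of $G$ is non-zero.
\end{coro}
\begin{proof}
We may assume $\dim G=n\geq1$. In analytic coordinates centered at the identity, the group law extends to a holomorphic map $m(x,y)$ near the origin of $\CC^n\times\CC^n$. Once a Haar measure is fixed, a hyperfunction supported at the identity is a linear form $\phi$ on $\mathcal{O}_{\CC^n,0}$ such that $|\phi(f)|\leq C_r\|f\|_{B(0,r)}$ for every $r>0$ and every $f$ holomorphic near $B(0,r)$. Consider the operator:
\begin{equation*}
(P_{\phi}f)(x)=\phi_y\bigl(f(m(x,y))\bigr)=\sum_{\alpha}\frac{\phi_y\bigl((m(x,y)-x)^{\alpha}\bigr)}{\alpha!}\,\partial^{\alpha}f(x).
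\end{equation*}
As $|m(x,y)-x|=O(|y|)$ uniformly for small $x$, its coefficients satisfy (\ref{eq Dinf}) near the origin. Associativity of $m$ gives $P_{\phi}P_{\psi}=P_{\phi*\psi}$, and we have $(P_{\phi}f)(0)=\phi(f)$. Thus, $\phi\mapsto P_{\phi}$ embeds the convolution algebra into $\Dinf_0$.
\end{proof}

\subsection{Holomorphic microlocal operators}
For a symbol $a$ at $p$, we write $a_R(x,\xi)=a(x,R\xi)$.

\begin{lemma}\label{lemma ER families}
Let $a,b,s$ be symbols of $P,Q,PQ\in\ER_p$. On a sufficiently small open ball $\Omega$ centered at $p$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item The families $(a_R)$, $(b_R)$, $(s_R)$ are moderate, and $(s_R)$ is a product of $(a_R)$ and $(b_R)$.
\item Each of the symbols $a$, $b$, $s$, $ab$ is null if and only if its family is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
The families are moderate by the definition of a symbol. We have $(\partial_{\xi}^{\alpha}a)(x,R\xi)=R^{-|\alpha|}\partial_{\xi}^{\alpha}a_R(x,\xi)$. Thus, the rest of $(i)$ follows from Theorem \ref{teo Aoki} with $N=\lfloor\kappa R\rfloor$, by taking $\kappa<\inf_{\Omega}|\xi|/D$ and then $\varepsilon$ small in terms of $\kappa$. A symbol is null exactly when its family is exponentially small on some ball centered at $p$. Hence, $(ii)$ follows from Lemma \ref{lemma essential}$(iii)$.
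\end{proof}

\begin{teo}\label{teo ER}
Let $P,Q\in\ER_p$ have symbols $a,b$. Then $PQ=0$ if and only if $ab$ is null. In particular, $PQ=0$ implies $QP=0$, and $\ER_p$ has no non-zero nilpotent elements.
\end{teo}
\begin{proof}
The first claim follows from Lemma \ref{lemma ER families} and Theorem \ref{teo essential}. The criterion is symmetric in $P$ and $Q$. Finally, if $a^2$ is null then so is $a$. Hence, $P^2=0$ implies $P=0$.
\end{proof}

It remains to show that zero divisors exist. The following example is elementary, and may be known to specialists:

\begin{prop}\label{prop ER example}
There are non-zero operators with constant coefficients $P,Q\in\ER_p$ such that $PQ=0$.
\end{prop}
\begin{proof}
After a linear change of coordinates, we may assume $\xi_0=(1,0,\dots,0)$. The sets $I_m=\{k\in\mathbb{Z}:m!\leq k<(m+1)!\}$, for $m\geq1$, partition the positive integers. For $i=0,1$ and $|\arg t|<\pi/8$, put:
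\begin{equation*}
b_i(t)=\prod_{m\equiv i\ (\mathrm{mod}\ 2)}\ \prod_{k\in I_m}\frac{k^2-t^2}{k^2+t^2}.
\end{equation*}
The products converge locally uniformly, and each factor has modulus at most one. Hence, $b_0(\xi_1)$ and $b_1(\xi_1)$ are symbols at $p$. Their product is null, because:
\begin{equation*}
b_0(t)b_1(t)=\frac{\sin\pi t}{\sinh\pi t}.
\end{equation*}
By Theorem \ref{teo ER}, we only need to show that neither factor is null. Let $m\geq2$ have parity opposite to $i$, and let $t=m!\sqrt m$. Every $k$ appearing in $b_i$ satisfies $k\leq t/\sqrt m$ or $k\geq t\sqrt m$. As $\log\frac{1+y}{1-y}\leq4y$ for $0\leq y\leq1/2$, we get:
\begin{equation*}
-\log|b_i(t)|\leq\sum_{k\leq t/\sqrt m}\frac{4k^2}{t^2}+\sum_{k\geq t\sqrt m}\frac{4t^2}{k^2}\leq\frac{12t}{\sqrt m}.
\end{equation*}
Letting $m\to\infty$ shows that $b_i$ does not decrease exponentially.
\end{proof}

\appendix
\section{}\label{appendix}
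\subsection{Examples of generic behavior}
Operators of finite order satisfy the Ore condition, and each non-zero one is locally solvable at a generic point. For infinite order, local solvability holds in the case of constant coefficients \cite{Martineau}, and under additional hypotheses for variable coefficients \cite{Ishimura}. In this appendix we use Baire's theorem to show that both properties fail in general.

We regard $\Dinf(\CC^n)$ as a Fr\'echet space with respect to the norms:
\begin{equation*}
\|P\|_k=\sup_{\alpha}\ \alpha!\,k^{|\alpha|}\,\|a_{\alpha}\|_{B(0,k)},\qquad k\geq1.
\end{equation*}
Truncation shows that the operators of finite order are dense. By the Cauchy inequalities, the action $\Dinf(\CC^n)\times\mathcal{O}(U)\to\mathcal{O}(U)$ is jointly continuous for every open set $U$. We say that a property holds generically if it holds on a countable intersection of dense open sets.

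\begin{prop}
A generic pair $(P_1,P_2)\in\Dinf(\CC^n)^2$ has the following property. If $x\in\CC^n$ and $A_1,A_2\in\Dinf_x$ satisfy $A_1P_1+A_2P_2=0$, then $A_1=A_2=0$. In particular, $\Dinf_x$ satisfies neither the left nor the right Ore condition.
\end{prop}
\begin{proof}
Let $(g_1,g_2)$ be a pair of the form $(x^{\beta},0)$ or $(0,x^{\beta})$, and let $k\geq1$. Consider the set of pairs $(P_1,P_2)$ for which some entire function $f$ satisfies $\|P_if-g_i\|_{B(0,k)}<1/k$ for $i=1,2$. This set is open. To see that it is dense, let $P_1,P_2$ have order less than $m$. For $\lambda,t>0$, put $f=te^{\lambda x_1}$ and:
\begin{equation*}
P_i'=P_i+\bigl(t^{-1}e^{-\lambda x_1}g_i(x)-P_i(x,(\lambda,0,\dots,0))\bigr)\lambda^{-m}\partial_1^m.
\end{equation*}
Then $P_i'f=g_i$. Furthermore, $P_i'$ is arbitrarily close to $P_i$ if we choose first $\lambda$ and then $t$ large enough.

Let $(P_1,P_2)$ lie in all of these countably many sets, and assume $A_1P_1+A_2P_2=0$ near $x$. By continuity, $A_1g_1+A_2g_2=0$ for each pair $(g_1,g_2)$. Thus, $A_1$ and $A_2$ annihilate all monomials, so they vanish. In particular, the non-zero left ideals $\Dinf_xP_1$ and $\Dinf_xP_2$ intersect trivially. Taking formal adjoints gives the statement for right ideals.
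\end{proof}

\begin{prop}
For a generic $P\in\Dinf(\CC^n)$, the equation $Pf=e^{x_1}$ has no holomorphic solution on any non-empty open subset of $\CC^n$.
\end{prop}
\begin{proof}
For $a\in\mathbb{Q}(i)^n$ and $k\geq1$, let $Z_{a,k}$ be the set of operators for which the equation has a solution with $|f|\leq k$ on the open ball of radius $1/k$ around $a$. It is closed, by Montel's theorem and joint continuity of the action. Given any $P$, consider the operators:
\begin{equation*}
P_m=\bigl(1-m^{-1}(x_1-a_1)\partial_1\bigr)P,
\end{equation*}
which converge to $P$. For every $f$ holomorphic near $a$, we have $\partial_1^m(P_mf)(a)=0$. As $\partial_1^me^{x_1}$ does not vanish at $a$, it follows that $P_m\notin Z_{a,k}$. Hence, each $Z_{a,k}$ is nowhere dense. Every operator for which the equation has a local solution lies in one of these sets.
\end{proof}

\end{document}
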